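\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newenvironment{proof}[1][]{\noindent{\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\P{\mathbb P}\def\E{\mathbb E}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\one{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Exact asymptotics and a universality criterion for the persistence of weighted Gaussian sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q_n$ be the probability that the first $n$ partial sums of $\sigma_i\xi_i$ are negative, where $\{\xi_i\}$ is a centered stationary Gaussian sequence and $\sigma_i>0$, and put $s_n^2=\sum_{i\le n}\sigma_i^2$. Aurzada and Mukherjee proved $q_n=s_n^{-1+o(1)}$ for non-negative summable correlations under two regularity conditions on the weights. We remove both conditions, and we ask of the correlations only that the spectral density be continuous and positive at the origin. For non-negative correlations, our condition on the weights is necessary and sufficient. We then eliminate the $o(1)$: for all absolutely summable correlations with positive sum and all regularly varying weights with $s_n\to\infty$, the product $s_nq_n$ has a finite positive limit. The proofs rest on dimension-free estimates for the derivatives of a Gaussian distribution function, which hold for correlations of either sign.
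\end{abstract}

{\footnotesize
\noindent{\bf Keywords:} first passage time; Gaussian process; log-concavity; persistence probability; weighted sum.

\noindent{\bf AMS 2020 subject classification:} Primary: 60G15; Secondary: 60G10, 60G50.\par}

\section{Introduction}

A centered random walk with finite variance stays below a fixed level up to time $n$ with a probability asymptotic to a multiple of $n^{-1/2}$ \cite{feller}. Denisov, Sakhanenko and Wachtel \cite{DSV} extended this to independent increments with different laws. Under Lindeberg's condition, the probability is a slowly varying factor divided by the standard deviation of the walk, and under further assumptions that factor converges. We are concerned with the same problem for correlated Gaussian increments.

Throughout, $\{\xi_i\}$ is a centered stationary Gaussian sequence of unit variance with correlations $\rho(m)=\E\xi_i\xi_{i+m}$, and $\sigma_1,\sigma_2,\ldots$ are positive weights. We write
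$$S_k:=\sum_{i=1}^k\sigma_i\xi_i,\qquad s_k^2:=\sum_{i=1}^k\sigma_i^2,\qquad q_n(r):=\P\big(\max_{1\le k\le n}S_k<r\big),\qquad q_n:=q_n(0).$$
The universality theorem of Aurzada and Mukherjee \cite[Theorem 2.1]{AM} states that
\begin{equation}\label{univ}
\lim_{n\to\infty}\frac{\log q_n}{\log s_n}=-1
\end{equation}
if $\rho$ is non-negative and summable, $s_n\to\infty$, and
\begin{gather}
\lim_{n\to\infty}\sigma_{n+1}/\sigma_n=1,\label{ratio}\\
\sigma_m/s_m\le C\sigma_n/s_n\quad\text{for all }m\ge n.\label{mono}
\end{gather}
Whether \eqref{mono} is needed is left open in \cite[Remark 2.4]{AM}.

We strengthen this theorem in two ways. First, we prove \eqref{univ} without \eqref{ratio} and \eqref{mono}, and without non-negativity or summability of $\rho$. For the correlations allowed in \cite[Theorem 2.1]{AM} we determine exactly which weights satisfy \eqref{univ}. Second, we prove $q_n(r)\sim V(r)/s_n$ with $0<V(r)<\infty$ for a class of weights that includes all regularly varying ones with $s_n\to\infty$. For those weights no decay of $\rho$ beyond absolute summability is required.

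Here is how this compares with other work. In the unweighted case with non-negative summable $\rho$, Aurzada, Guillotin-Plantard and P\`ene \cite[Theorem 11]{AGP} bound $q_n(r)$ between multiples of $(n\log n)^{-1/2}$ and $n^{-1/2}$, and they also give estimates for correlations that change sign. Lyu and Sivakoff \cite{LS} obtain sharp asymptotics for persistence probabilities integrated over the level. Exact asymptotics are known for Markov walks with a spectral gap \cite{GLL}, and were recently obtained for fractional Brownian motion with Hurst index below $1/2$ \cite{Mo}. These works use stationary increments or a Markov structure, and our sums have neither. The spectral methods of \cite{FFM,FFMu} allow negative correlations, but concern stationary processes on the logarithmic scale. We know of no earlier result that gives $q_n$ up to a bounded factor for correlated increments with polynomial weights. The long-range regime $\rho(m)\asymp m^{2H-2}$, $H>1/2$, which is also studied in \cite{AM}, is not considered here. A survey of persistence problems is \cite{AS}.

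Section~\ref{s:main} contains the results, and Section~\ref{s:tools} states the general tools. The two theorems are proved in Sections~\ref{s:A} and~\ref{s:B}, and the tools in Section~\ref{s:proofs}.

\section{Main results}\label{s:main}
\subsection{A criterion for universality}

We always assume that
\begin{equation}\label{spec}
\rho(m)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{im\lambda}f(\lambda)\,d\lambda,\qquad f\text{ continuous},\quad f(0)>0.
\end{equation}
This holds if $\sum|\rho(m)|<\infty$ and $\sum_{m\in\Z}\rho(m)>0$, and so for every non-negative summable $\rho$. Our condition on the weights is
\begin{equation}\label{W}
\lim_{n\to\infty}\frac1{\log s_n}\sum_{k=1}^n\frac{\sigma_k^2}{s_k^2}=2.
\end{equation}

\begin{thm}\label{thmA}
Assume \eqref{spec} and $s_n\to\infty$.
\begin{enumerate}
\item[(a)] Condition \eqref{W} implies \eqref{univ}.
\item[(b)] If $\rho\ge0$, then \eqref{univ} holds if and only if \eqref{W} does.
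\end{enumerate}
\end{thm}

To interpret \eqref{W}, put $\ell_k:=\log(s_k/s_{k-1})$ for $k\ge2$, so that $\sigma_k^2/s_k^2=1-e^{-2\ell_k}$. The function $(1-e^{-2\ell})/(2\ell)$ decreases strictly from $1$ to $0$. Hence, when $s_n\to\infty$, condition \eqref{W} is equivalent to
\begin{equation}\label{W2}
\sum_{k=2}^n\ell_k\one\{\ell_k>\delta\}=o(\log s_n)\qquad\text{for every }\delta>0.
\end{equation}
In particular it holds if $\sigma_n/s_n\to0$, which follows from \eqref{ratio}. Thus Theorem~\ref{thmA} contains \cite[Theorem 2.1]{AM} and shows that \eqref{mono} is superfluous.

\paragraph{Examples.}
{\bf (i)} If $ci^p\le\sigma_i\le Ci^p$ with $p>-1/2$, then $q_n=n^{-p-1/2+o(1)}$, however the weights oscillate.

{\bf (ii)} Let $\sigma_i=\sqrt i$ for $i\in\{2^{j^2}:j\ge1\}$ and $\sigma_i=1$ otherwise. Then $\sigma_n/s_n\not\to0$, so Lindeberg's condition fails, but \eqref{W2} holds.

\begin{rem}
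Assumption \eqref{spec} cannot be dropped. Let $\zeta,\zeta_0,\zeta_1,\ldots$ be independent standard normal variables. For $\xi_i=(\zeta_i-\zeta_{i-1})/\sqrt2$ and $\sigma_i=1$ we have $f(0)=0$ and $q_n=1/(n+1)$. For $\xi_i=(\zeta_i+(-1)^i\zeta)/\sqrt2$ the spectral measure has an atom at $\pi$. With $\sigma_i=2+(-1)^ii^{-1/4}$, the sums then have a drift of order $\zeta n^{3/4}$, and $q_n\not\to0$.
\end{rem}

\subsection{Exact asymptotics}

For a parameter $a\in[0,1/3)$ put $\alpha:=a/(1-a)\in[0,1/2)$. We assume that, for some $C<\infty$,
\begin{gather}
C^{-1}\le\sigma_j/\sigma_i\le C\qquad\text{whenever }i\le j\le i+i^{1-a},\label{doub}\\
\sum_{m\ge1}m^{\alpha}|\rho(m)|<\infty,\qquad \sum_{m\in\Z}\rho(m)>0.\label{mom}
\end{gather}
The principal case is $a=\alpha=0$.

\begin{thm}\label{thmB}
Suppose that $s_n\to\infty$, that \eqref{ratio} holds, and that \eqref{doub} and \eqref{mom} hold for some $a\in[0,1/3)$. Then for every $r\in\R$ there is $V(r)=V_{\rho,\sigma}(r)\in(0,\infty)$ such that
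$$\lim_{n\to\infty}s_n\,q_n(r)=V(r).$$
\end{thm}

\paragraph{Examples.}
Let $\rho$ be absolutely summable with positive sum. The following weights are those listed in \cite{AM}, where the asymptotics of $\log q_n$ were found for $\rho\ge0$.

{\bf (i)} Regularly varying weights satisfy \eqref{ratio} and \eqref{doub} with $a=0$, so the theorem applies whenever $s_n\to\infty$. For $\sigma_i\sim i^p$, $p>-1/2$, it gives $q_n\sim c\,n^{-p-1/2}$.

{\bf (ii)} For $\sigma_i\sim i^{-1/2}$ it gives $q_n\sim c/\sqrt{\log n}$.

{\bf (iii)} For $\sigma_i\sim e^{\gamma i^p}$ with $\gamma>0$ and $0<p<1/3$, take $a=p$. If $\sum m^{p/(1-p)}|\rho(m)|<\infty$, then $q_n\sim c\,n^{(p-1)/2}e^{-\gamma n^p}$. The restriction $p<1/3$ already appears in the sufficient condition of \cite{DSV} for independent increments.

\begin{rem}
The proof obtains $V(r)$ as a limit of constants for processes whose increments are eventually independent. It gives no closed formula.
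\end{rem}

\section{General tools}\label{s:tools}

Inequalities between vectors are coordinatewise, $\preceq$ is the order of positive semidefinite matrices, and $|\cdot|$ and $|\cdot|_1$ are the $\ell^2$ and $\ell^1$ norms. Let $S$ be any centered Gaussian vector in $\R^n$ with invertible covariance $\Gamma$. The function $Q(b):=\P(S<b)$ is smooth and positive, and it is log-concave by Pr\'ekopa's theorem \cite{Pr}.

\begin{defn}\label{def:nu}
For fixed $b\in\R^n$ put $A:=\{S<b\}$, $q:=Q(b)$, and
$$\nu:=\nabla\log Q(b)\ge0,\qquad D:=-\nabla^2\log Q(b)\succeq0,\qquad W:=\ip\nu S.$$
\end{defn}

Concavity and the classical Gaussian interpolation formula \cite{Pl} give, for $g\in\R^n$ and symmetric $K$,
\begin{gather}
Q(b+g)\le q\,e^{\ip\nu g},\label{tangent}\\
\frac{d}{d\gamma}\Big|_{\gamma=0}\log\P\big(\mathcal N(0,\Gamma+\gamma K)<b\big)=\frac12\tr\big(K(\nu\nu^\top-D)\big).\label{heat}
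\end{gather}
The next two lemmas control $\nu$ and $D$. Part (a) of the first collects standard facts about Gaussian measures conditioned on convex sets (compare \cite{BL}). Part (b) says that $\nu$ has little mass where the conditional mean lies far below the barrier.

\begin{lem}\label{l:grad}
\begin{enumerate}
\item[(a)] We have $\E[S\mid A]=-\Gamma\nu$ and $\Var W\le2\log(1/q)$. Moreover, $\E[e^{\ip y{S+\Gamma\nu}}\mid A]\le e^{y^\top\Gamma y/2}$ for all $y\in\R^n$.
\item[(b)] If $I\subset\{1,\ldots,n\}$ and $g\in\R$ satisfy $\P(\max_{k\in I}(S+\Gamma\nu)_k<g\mid A)\ge1/2$, then $\sum_{k\in I}\nu_k(b_k+(\Gamma\nu)_k-g)\le\log2$.
\end{enumerate}
\end{lem}

\begin{lem}\label{l:hess}
Let $Y$ be a centered Gaussian vector with covariance $K\preceq\Gamma$. For every $g\in\R^n$,
$$\tr(KD)\le\nu^\top K\nu+\ip\nu g-\log\P(Y\le g).$$
\end{lem}

The idea of comparing persistence probabilities through the operator norm is taken from \cite[Lemma 3.4]{AM}, where the error is measured against the dimension. At level zero the dimension can be eliminated.

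\begin{lem}\label{l:comp}
If $\Gamma_0\preceq\Gamma_1\preceq c\,\Gamma_0$ are invertible covariance matrices and $\Lambda_i:=-\log\P(\mathcal N(0,\Gamma_i)<0)$, then $1/c\le\Lambda_1/\Lambda_0\le c$.
\end{lem}

We next specialize to weighted sums. Rescaling the weights and the level, we assume from now on that $\sigma_1=1$.

\begin{defn}\label{def:x}
Let $\kappa\ge1$. A non-degenerate centered Gaussian vector $(\eta_1,\ldots,\eta_n)$ is \emph{$\kappa$-regular} if $\Var\ip c\eta\le\kappa|c|^2$ for all $c\in\R^n$, and $\Var\ip c\eta\ge|c|^2/\kappa$ for all $c\ge0$. For such $\eta$, apply Definition~\ref{def:nu} to $S_k=\sum_{i\le k}\sigma_i\eta_i$ and $b=(r,\ldots,r)$. For each \emph{scale} $t=0,1,\ldots$ put
$$I_t:=\{k\le n:2^t\le s_k<2^{t+1}\},\qquad x_t:=2^t\sum_{k\in I_t}\nu_k,\qquad W_t:=\sum_{k\in I_t}\nu_kS_k,$$
and let $W_E:=\sum_{t\in E}W_t$ for a set $E$ of scales.
\end{defn}

\begin{lem}\label{l:scale}
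\begin{enumerate}
\item[(a)] Under \eqref{spec}, $(\xi_1,\ldots,\xi_n)$ is $\kappa$-regular with $\kappa$ independent of $n$.
\item[(b)] There is $C=C(\kappa,r)$ such that for every $\kappa$-regular $\eta$ and all $E$ and $t$,
$$C^{-1}\sum_{t\in E}x_t^2\le\Var W_E\le C\sum_{t\in E}x_t^2,\qquad \cov(W_t,W)\le C(1+x_t).$$
\end{enumerate}
\end{lem}

The last lemma concerns independent increments. Part (c) is a special case of \cite[Theorem 2]{DSV}, and parts (a) and (b) are routine martingale estimates in the spirit of that paper.

\begin{lem}\label{l:ind}
Let $Z_0=z\ge0$, and let the increments $Z_j-Z_{j-1}$ be independent centered Gaussians with standard deviations $c_j>0$. Put $v_j:=\sum_{i\le j}c_i^2$, $\tau:=\min\{j\ge1:Z_j\le0\}$ and $h_j:=\E[Z_j;\tau>j]$.
\begin{enumerate}
\item[(a)] $\P(\tau>j)\le\sqrt{2\pi/v_j}\,h_j$ for $j\ge1$.
\item[(b)] The sequence $h_j$ is non-decreasing, $h_j\le z+\max_{l\le j}c_l$, and
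$$h_j\le h_i\big(1+\sqrt{2\pi/v_i}\,\max_{i<l\le j}c_l\big)\qquad\text{for }1\le i<j.$$
\item[(c)] If $v_j\to\infty$ and $c_j^2/v_j\to0$, then $\P(\tau>j)\sim\sqrt{2/(\pi v_j)}\,h_j$.
\end{enumerate}
\end{lem}

We also use Slepian's lemma, the Borell--TIS inequality, and the following case of Dudley's bound (see \cite{AT,LT}). If $v_0\le\dots\le v_n$ and $\E e^{y(X_k-X_l)}\le e^{y^2|v_k-v_l|/2}$ for all $y,k,l$, then, with an absolute constant,
\begin{equation}\label{dudley}
\E\max_{k\le n}|X_k-X_0|^4\le C(v_n-v_0)^2.
\end{equation}
Unless indicated otherwise, the constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ depend only on $\rho$, $\sigma$, $r$ and fixed exponents. They never depend on $n$.

\section{Proof of Theorem \ref{thmA}}\label{s:A}

In this section Definition~\ref{def:x} is used with $\eta=\xi$ and $r=0$. For an even real continuous function $\varphi$ with Fourier coefficients $\hat\varphi$, set
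$$\cov_\varphi(\ip c\xi,\ip{c'}\xi):=\sum_{i,j}c_ic'_j\hat\varphi(i-j).$$
Then $\cov_f=\cov$, and by Parseval's identity this form is at most $\|\varphi\|_\infty|c||c'|$ in modulus.

The following lemma replaces Slepian's lemma in the lower bound for $q_n$. It holds for arbitrary weights and is proved at the end of the section.

\begin{lem}\label{l:UI}
Assume \eqref{spec}. For every $\eps>0$ there is $\lambda<\infty$ such that, for all $n$,
$$\sum_tx_t^2\one\{x_t>\lambda\}\le\eps^2|x|^2.$$
\end{lem}

\begin{proof}[ of Theorem \ref{thmA}(a)]
Let $T:=\lfloor\log_2s_n\rfloor+1$, so that the relevant scales are $0,\ldots,T-1$.

\medskip
{\it Step 1: A skeleton with almost independent increments.}
Fix an integer $M\ge2$. Choose an even real trigonometric polynomial $\varphi$ of degree at most $J\ge1$ with $\|f-\varphi\|_\infty\le1/(4\kappa M)$. Then choose $\delta>0$ with $(J+1)\delta\le(\log2)/(2M)$; it will be decreased once more below.

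Call $t$ \emph{good} if $1\le t\le T-3$ and no interval $[s_{k-1},s_k]$ with $2\le k\le n$ and $\ell_k>\delta$ meets $[2^{t-1},2^{t+2}]$. By \eqref{W2}, the number of remaining (\emph{bad}) scales is
$$T_{\rm bad}\le3+\sum_{k=2}^n\Big(4+\frac{\ell_k}{\log2}\Big)\one\{\ell_k>\delta\}=o(T).$$
For good $t$ and $0\le j\le M$ put $k(t,j):=\min\{k:s_k\ge2^{t+j/M}\}$. List these \emph{skeleton points} as $k_1<\dots<k_p$. Set $k_0=0$, $s_0=S_0=0$, and
$$U_j:=S_{k_j}-S_{k_{j-1}},\qquad w_j^2:=s_{k_j}^2-s_{k_{j-1}}^2.$$

For good $t$, the sequence $s_k$ crosses $[2^{t-1},2^{t+2}]$ in steps of ratio at most $e^\delta$. Hence $2^{t+j/M}\le s_{k(t,j)}\le e^\delta2^{t+j/M}$, and every $i$ with $|i-k_j|\le J$ lies in $[2,n]$ and has $\ell_i\le\delta$. It follows that
\begin{equation}\label{skel}
k_j-k_{j-1}>J,\qquad w_j^2\gtrsim s_{k_j}^2/M,\qquad \sigma_i^2\le8\delta s_{k_j}^2\ \text{ if }|i-k_j|\le J,
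\end{equation}
and that
\begin{equation}\label{mesh}
s_{k(t,j+1)}^2-s_{k(t,j)}^2\lesssim4^t/M\qquad(t\text{ good},\ 0\le j<M).
\end{equation}

Split the covariance matrix of $(U_j/w_j)_{j\le p}$ according to $\cov=\cov_{f-\varphi}+\cov_\varphi$. The coefficient vectors of the $U_j/w_j$ are orthonormal, so the first part has operator norm at most $1/(4\kappa M)$. By \eqref{skel}, the second part is tridiagonal, with off-diagonal entries of modulus $\lesssim J^2M\delta$. For small $\delta$, the off-diagonal part of the whole matrix therefore has norm at most $1/(\kappa M)$. The diagonal entries are at least $1/\kappa$. So the covariance matrix of $(U_j)$ lies between $1-1/M$ and $1+1/M$ times its diagonal.

Let $\mathsf B$ be a Brownian motion, $v_j:=\sum_{i\le j}\Var U_i\asymp s_{k_j}^2$, and
$$A':=\{S_{k_j}<0,\ 1\le j\le p\},\qquad A'':=\{\mathsf B(v_j)<0,\ 1\le j\le p\}.$$
Lemma~\ref{l:comp} gives
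\begin{equation}\label{AA}
\frac{M-1}{M+1}\le\frac{\log\P(A')}{\log\P(A'')}\le\frac{M+1}{M-1}.
\end{equation}

{\it Step 2: The upper bound.}
By the arcsine law,
$$\P(A'')\ge\P(\mathsf B<0\text{ on }[v_1,v_p])=\pi^{-1}\arcsin\sqrt{v_1/v_p}\gtrsim1/s_n.$$
In the other direction, apply Lemma~\ref{l:ind} to $Z_j=-\mathsf B(v_j)$, with $z=0$. We have $h_1\lesssim2^{T_{\rm bad}}$ and $\sqrt{v_p}\gtrsim2^{T-T_{\rm bad}}$. By \eqref{mesh}, $h_j$ grows by a factor of at most $1+C/\sqrt M$ across a good scale. Across a run of $l$ bad scales between two good ones, it grows by a factor of at most $1+C2^l$. Hence
$$\P(A'')\le2^{-T}(1+C/\sqrt M)^T\,C^{T_{\rm bad}}.$$
Together with \eqref{AA}, this yields
\begin{equation}\label{Aprime}
1-\frac C{\sqrt M}\le\liminf_{n\to\infty}\frac{-\log\P(A')}{\log s_n}\le\limsup_{n\to\infty}\frac{-\log\P(A')}{\log s_n}\le\frac{M+1}{M-1}.
\end{equation}
Since $q_n\le\P(A')$ and $M$ is arbitrary, $\limsup\log q_n/\log s_n\le-1$.

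\medskip
{\it Step 3: Oscillations between skeleton points.}
For $k\in I_t$, let $k^-$ be the last skeleton point not exceeding $k$ if $t$ is good, and let $k^-=0$ if $t$ is bad. Put
$$O_t:=2^{-t}\max_{k\in I_t}|S_k-S_{k^-}|,\qquad 0\le t<T,$$
with $O_t=0$ if $I_t$ is empty. On $A'$ we have $S_k\le2^tO_t$ for $k\in I_t$. By \eqref{dudley} and \eqref{mesh}, $\E O_t^4\lesssim1$ for all $t$, and $\E O_t^4\lesssim M\cdot M^{-2}$ for good $t$. Thus
$$\E|O|\lesssim\sqrt T,\qquad \E|O|_1\lesssim T_{\rm bad}+M^{-1/4}T.$$
Both norms are suprema of the Gaussian variables $\sum_ty_t2^{-t}(S_{l_t}-S_{l_t^-})$ with $l_t\in I_t$, taken over $|y|\le1$ and over $\max|y_t|\le1$ respectively. The coefficient vectors of the variables $2^{-t}(S_{l_t}-S_{l_t^-})$ have inner products in $[0,4\cdot2^{-|t-t'|}]$. For good $t$ they have disjoint supports and squared norms $\lesssim1/M$. So the maximal variances in the two suprema are $\lesssim1$ and $\lesssim T_{\rm bad}+T/M$.

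Put $\theta:=M^{-1/8}$. By the Borell--TIS inequality there is $C_1$, independent of $M$, such that for large $n$ the event
$$F:=\{|O|\le C_1\sqrt T,\ |O|_1\le C_1\theta^2T\}$$
has probability at least $1-2e^{-4T}$. By \eqref{Aprime}, $\P(A')\ge e^{-3T}$ for large $n$, and then $\P(A'\cap F)\ge\P(A')/2$.

\medskip
{\it Step 4: The lower bound.}
Put $g_t:=\theta(1+\lfloor O_t/\theta\rfloor)>O_t$. On $F$ we have $|g|\lesssim\sqrt T$, $|g|_1\lesssim\theta T$ and $\sum_t\lfloor O_t/\theta\rfloor\le C_1\theta T$. So on $F$ the vector $g$ takes at most $\binom{T+\lfloor C_1\theta T\rfloor}{T}\le e^{\omega(\theta)T}$ values, where $\omega(\theta)\to0$ as $\theta\to0$.

Let $\Lambda:=-\log q_n$. Lemmas~\ref{l:scale}(b) and~\ref{l:grad}(a) give $|x|^2\lesssim\Var W\le2\Lambda$. Take $\eps$ and $\lambda$ as in Lemma~\ref{l:UI}. Each of the above values of $g$ satisfies
$$\ip xg\le\lambda|g|_1+\eps|x||g|\le C\lambda\theta T+C\eps(\Lambda+T).$$
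For deterministic $g$, inequality \eqref{tangent} gives $\P(S_k<2^tg_t\text{ for all $t$ and }k\in I_t)\le q_ne^{\ip xg}$. Summing over the values of $g$, we obtain
$$\tfrac12\P(A')\le\exp\big\{-(1-C\eps)\Lambda+(\omega(\theta)+C\lambda\theta+C\eps)T\big\}.$$
Neither $C$ nor $\lambda$ depends on $M$. Use \eqref{Aprime}, and let $n\to\infty$, $M\to\infty$ and $\eps\to0$ in this order. This gives $\limsup\Lambda/\log s_n\le1$.
\end{proof}

\begin{proof}[ of Theorem \ref{thmA}(b)]
Suppose that $\rho\ge0$ and that \eqref{W2} fails. Then for some $\delta>0$ and infinitely many $n$,
\begin{equation}\label{fail}
\sum_{k=2}^n\ell_k\one\{\ell_k>\delta\}\ge\delta\log s_n.
\end{equation}
Put $v_k:=\Var S_k$ and $y_k:=\frac12\log v_k$, so that $y_1=0$. Let $Z(y):=e^{-y}\mathsf B(e^{2y})$ be the Ornstein--Uhlenbeck process. As $\cov(S_k,S_l)\ge v_k$ for $k\le l$, Slepian's lemma gives
$$q_n\ge\P(Z(y_k)<0,\ k\le n).$$
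Moreover, $v_k/v_{k-1}\ge1+(e^{2\ell_k}-1)/\kappa\ge e^{2\ell_k/\kappa}$, so $y_k-y_{k-1}\ge\ell_k/\kappa$. For $n$ as in \eqref{fail}, the interval $[0,y_n]$ therefore contains $p\ge\frac12\log s_n$ disjoint open intervals $(a_j,a'_j)$ of length $\delta/\kappa$ that contain no $y_k$.

The event $F:=\{Z<0\text{ on }[0,y_n]\}$ has probability $\pi^{-1}\arcsin(e^{-y_n})\gtrsim1/s_n\ge e^{-2p}$. The covariance matrices of $(Z(a_j))_j$ and $(Z(a_j'))_j$ have bounded row sums, hence bounded norms. By Chernoff's bound, for a large constant $C_2$ the event
$$F':=\Big\{\sum_{j\le p}\big(Z(a_j)^2+Z(a'_j)^2\big)\le C_2p\Big\}$$
has probability at least $1-e^{-3p}$. On $F'$, at least $p/2$ of the intervals have both endpoint values bounded in modulus by $\sqrt{2C_2}$. Given $Z$ outside the intervals, the pieces inside are independent bridges. A bridge with such endpoint values stays negative with probability at most $1-c$. For large $n$ satisfying \eqref{fail}, we conclude that
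$$1/s_n\lesssim\P(F\cap F')\le(1-c)^{p/2}\,\P(Z(y_k)<0,\ k\le n)\le(1-c)^{p/2}q_n.$$
Hence $\limsup\log q_n/\log s_n>-1$. The converse is part (a).
\end{proof}

\begin{proof}[ of Lemma \ref{l:UI}]
Choose an even real trigonometric polynomial $\varphi$, of degree at most $J$, with $\|f-\varphi\|_\infty\le\eps'$. Discard the scales with $I_t=\emptyset$, number the others consecutively, and let $d(t,t')$ be the distance in this numbering. We claim that
$$|\cov_\varphi(S_k,S_l)|\le C_\varphi2^{t+t'-d(t,t')}\qquad\text{for }k\in I_t,\ l\in I_{t'},\ t<t'.$$
For $d(t,t')\le J$ this follows from the bound $\|\varphi\|_\infty s_ks_l$. For $d(t,t')>J$ we have $k+J<l$, and the scale of $k+J$ is at most $t'-d(t,t')+J$. The claim then follows from $\cov_\varphi(S_k,S_l)=\cov_\varphi(S_k,S_{k+J})$.

For $y\ge1$ let $E:=\{t:x_t>y\}$, and write
$$\Var W_E=\cov(W_E,W)-\cov_{f-\varphi}(W_E,W_{E^c})-\cov_\varphi(W_E,W_{E^c}).$$
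By Lemma~\ref{l:scale}, the first term is at most $C\sum_{t\in E}x_t\le C|x|^2/y$, and the coefficient vectors of $W_E$ and $W_{E^c}$ have norm $\lesssim|x|$. Therefore
$$\sum_tx_t^2\one\{x_t>y\}\lesssim\Big(\frac1y+\eps'\Big)|x|^2+C_\varphi\sum_{t,t'}2^{-d(t,t')}x_tx_{t'}\one\{x_{t'}\le y<x_t\}.$$
Average over $y\in[1,\lambda]$ with respect to $dy/(y\log\lambda)$, and use $x_tx_{t'}\log(x_t/x_{t'})\le x_t^2$. This gives
$$\sum_tx_t^2\one\{x_t>\lambda\}\lesssim\Big(\eps'+\frac{1+3C_\varphi}{\log\lambda}\Big)|x|^2.$$
It remains to take $\eps'$ small and then $\lambda$ large.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{s:B}

We deform the covariance into one with eventually independent increments, and show that $\log q_n(r)$ changes little, uniformly in $n$. The variances of the independent increments are chosen so that the leading terms in \eqref{heat} cancel.

We begin with elementary estimates on the weights. Put $u_i:=\sigma_i/s_i$. Call $i,j$ \emph{near} if $|i-j|\le(i\wedge j)^{1-a}$, and \emph{far} otherwise. There are $\gtrsim i^{1-a}$ indices $j\le i$ near $i$, and $\sigma_i^2\le2s_i(s_i-s_{i-1})$. With \eqref{doub}, this gives
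\begin{equation}\label{w1}
u_i^2\lesssim i^{a-1},\qquad s_i\asymp s_j\ \text{ for near }i,j,\qquad\sum_{i\le k}\sigma_iu_i\le2s_k.
\end{equation}
For $m\ge1$, the sum of $u_iu_{i+m}$ over far pairs, that is over $i<m^{1/(1-a)}$, is $\lesssim m^\alpha$. Indeed, its terms are $\lesssim i^{a-1}$, which suffices if $a>0$, and they are $\lesssim(im)^{-1/2}$ if $a=0$. Using this for far pairs and \eqref{w1} for near pairs, we get for all $m\in\Z$ and $k\ge1$
\begin{equation}\label{w2}
\sum_{i\le k}\frac{\sigma_iu_{i+m}}{s_k}+\sum_{i\le k}\frac{u_i\sigma_{i+m}}{s_{(i+m)\vee k}}\lesssim(1+|m|)^\alpha,
\end{equation}
where terms with $i+m<1$ are omitted.

Define blocks of integers $B_p:=[n_p,n_{p+1})$ by $n_0:=1$, $b_p:=\lfloor n_p^{1-a}\rfloor$ and $n_{p+1}:=n_p+b_p$. If $a=0$, then $n_p=b_p=2^p$. If $a>0$, then $n_{p+1}^a-n_p^a\asymp1$, so $b_p\asymp(p+1)^{1/\alpha}$. In both cases, for fixed $\gamma>\alpha$, $\gamma'>0$ and all $m\ge1$,
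\begin{equation}\label{w3}
\sum_{p:\,4b_p\ge m}\Big(\frac m{b_p}\Big)^{\gamma}\lesssim m^\alpha,\qquad\sum_{p:\,b_p<m}\Big(\frac{n_p}{n_p+m}\Big)^{\gamma'}\lesssim m^\alpha.
\end{equation}

\begin{defn}
Put $d_i^0:=\sum_{j\text{ near }i}\rho(i-j)\sigma_j/\sigma_i$ and $d_i:=\max(d_i^0,f(0)/2)$. For $0\le L\le\infty$ define
$$R^{(L)}_{ij}:=\begin{cases}\rho(i-j)&\text{if }i,j\le L,\\ d_i&\text{if }i=j>L,\\0&\text{otherwise.}\end{cases}$$
Let $\mathcal R$ be the convex hull of these matrices. For $R\in\mathcal R$, let $q_n[R]$ be the probability $q_n(r)$ with $\xi$ replaced by a centered Gaussian sequence $\eta$ of covariance $R$.
\end{defn}

By \eqref{ratio}, \eqref{doub} and dominated convergence, $d_i^0\to f(0)$. Hence $d_i=d_i^0$ for large $i$, all $R\in\mathcal R$ give $\kappa$-regular vectors with a common $\kappa$, and $|R_{ij}|\lesssim|\rho(i-j)|$. We use Definition~\ref{def:x} for these vectors and put $N_i:=\sum_{k=i}^n\nu_k$, which is zero for $i>n$. Fix $\beta\in(\alpha,1/2)$. The theorem rests on two lemmas, proved below; the first is used to prove the second.

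\begin{lem}\label{l:N}
Uniformly in $n$, $k$ and $R\in\mathcal R$, we have $N_k\lesssim1/s_k$.
\end{lem}

\begin{lem}\label{l:der}
There are finite numbers $\eps_L$, $L\ge0$, tending to $0$ and with the following property. If $R=(1-\delta)R'+\delta R^{(0)}$ with $R'\in\mathcal R$ and $0<\delta\le1$, then for all $n$ and $L$,
$$\Big|\frac d{d\gamma}\Big|_{\gamma=0}\log q_n\big[R+\gamma(R^{(\infty)}-R^{(L)})\big]\Big|\le\delta^{\beta-1}\eps_L.$$
\end{lem}

\begin{proof}[ of Theorem \ref{thmB}]
{\it Step 1: Uniform approximation.}
Put $R_{\delta,L}:=(1-\delta)R^{(L)}+\delta R^{(0)}$. Integrate the bound of Lemma~\ref{l:der} along the segment from $R^{(\infty)}$ to $R_{\delta,\infty}$, using $L=0$, and then along the segment from $R_{\delta,\infty}$ to $R_{\delta,L}$. This gives
$$\sup_n\big|\log q_n(r)-\log q_n[R_{\delta,L}]\big|\le\eps_0\delta^\beta/\beta+\delta^{\beta-1}\eps_L.$$
The right side is arbitrarily small if we choose first $\delta$ and then $L$. A uniform limit of convergent real sequences converges. So it suffices to show that $s_nq_n[R_{\delta,L}]$ has a limit in $(0,\infty)$ for fixed $\delta$ and $1\le L<\infty$.

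\medskip
{\it Step 2: Eventually independent increments.}
Under $R_{\delta,L}$, condition on $S_1,\ldots,S_L$, all smaller than $r$. Then $Z_j:=r-S_{L+j}$ is a walk as in Lemma~\ref{l:ind}, with $z=r-S_L>0$, $c_j^2=d_{L+j}\sigma_{L+j}^2$ and $v_j\sim f(0)s_{L+j}^2$. By part (b) of that lemma and \eqref{w1}, for all large $p$ and uniformly in $z$,
$$h_{n_{p+1}-L}\le(1+Cb_p^{-1/2})\,h_{n_p-L}.$$
Since $\alpha<1/2$, \eqref{w3} gives $\sum_pb_p^{-1/2}<\infty$. So $h_j$ increases to a limit $h_\infty(z)\in[z,C_L(1+z)]$. By part (c),
$$s_n\P(\tau>n-L)\to\sqrt{2/(\pi f(0))}\,h_\infty(z),$$
and by part (a) the left side is at most $C'_L(1+z)$ for $n>L$. Dominated convergence now gives
$$s_nq_n[R_{\delta,L}]\to\sqrt{2/(\pi f(0))}\;\E\big[h_\infty(r-S_L);\max_{1\le k\le L}S_k<r\big]\in(0,\infty).$$
\end{proof}

\begin{proof}[ of Lemma \ref{l:N}]
Let $X:=\max_ks_kN_k$ and $\mu_i:=\sigma_iN_i\le Xu_i$, so that $W=\sum_i\mu_i\eta_i$. The definitions give
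\begin{equation}\label{xX}
x_t\le X,\qquad s_kN_k\le4\max_{t'\ge t}x_{t'}\quad\text{for }k\in I_t.
\end{equation}

{\it Step 1: The conditional mean.} We show that, for $k\le n$,
\begin{equation}\label{mean}
\Big|\sum_{i\le k}\sigma_i\Big(\sum_jR_{ij}\mu_j-f(0)\mu_i\Big)\Big|\le o(1)\,Xs_k\qquad\text{as }k\to\infty,
\end{equation}
with $o(1)$ uniform in $n$ and $R$. We use only that $N$ is non-increasing and $0\le N_j\le X/s_j$. By linearity we may therefore assume $R=R^{(L)}$.

By \eqref{w1}, the terms with $i>L$ contribute at most $X\sum_{i\le k}|d_i-f(0)|\sigma_iu_i=o(1)Xs_k$. Put $N'_j:=N_j\one\{j\le L\}$, which is again non-increasing, and $\mu'_j:=\sigma_jN'_j$, with $\mu_j':=0$ for $j\le0$. The terms with $i\le L$ contribute at most
$$\sum_{m\in\Z}|\rho(m)|\sum_{i\le k}\sigma_i|\mu'_{i+m}-\mu'_i|.$$
By \eqref{w2}, the inner sum is $\lesssim(1+|m|)^\alpha Xs_k$. In view of \eqref{mom}, it suffices to show that it is $o(1)Xs_k$ for each fixed $m$. For $m>0$ and $j=i+m$,
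$$\sigma_i|\mu'_j-\mu'_i|\le(\sigma_i^2N'_i-\sigma_j^2N'_j)+\big(\sigma_j^2-\sigma_i^2+\sigma_i|\sigma_j-\sigma_i|\big)N'_j.$$
Summed over $i\le k$, the first term telescopes to at most $\sum_{i\le m}\sigma_i^2N'_i\le2Xs_m$. By \eqref{ratio}, the second is at most $o(1)X\sigma_iu_i$ as $i\to\infty$, so its sum is $o(1)Xs_k$. For $m<0$, the first $|m|$ terms contribute at most $2Xs_{|m|}$, and the others reduce to the previous case by shifting the index. This proves \eqref{mean}.

\medskip
{\it Step 2: Large scales.}
We have $\sum_{i\le k}\sigma_i\mu_i\ge s_k^2N_k$. So by \eqref{mean} there are $\theta_t\downarrow0$, independent of $n$ and $R$, such that
$$\cov(S_k,W)\ge f(0)4^tN_k-\theta_t2^tX\qquad\text{for }k\in I_t.$$
Multiply by $\nu_k$ and sum over $I_t$, using $\sum_{k\in I_t}\nu_kN_k\ge\frac12(\sum_{k\in I_t}\nu_k)^2$. With Lemma~\ref{l:scale}(b), this gives $\frac12f(0)x_t^2-\theta_tXx_t\le C(1+x_t)$. Hence
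\begin{equation}\label{large}
x_t\lesssim1+\theta_tX.
\end{equation}

{\it Step 3: Small scales.}
Fix $t_0$, and let $E:=\{t:t<t_0\}$ and $k_0:=\min\{k:s_k\ge2^{t_0}\}$. Then
$$W_E=\sum_{i<k_0}\sigma_i(N_i-N_{k_0})\eta_i,\qquad W_{E^c}=\sum_{j\le n}\sigma_jN_{j\vee k_0}\eta_j.$$
By \eqref{xX} and \eqref{large}, $N_{j\vee k_0}\lesssim(1+\theta_{t_0}X)/s_{j\vee k_0}$. So \eqref{w2} and \eqref{mom} give $|\cov(W_E,W_{E^c})|\lesssim X(1+\theta_{t_0}X)$. By Lemma~\ref{l:scale}(b),
$$\sum_{t<t_0}x_t^2\lesssim\cov(W_E,W)-\cov(W_E,W_{E^c})\lesssim t_0(1+X)+X(1+\theta_{t_0}X).$$
Since $X\le4\max_tx_t$, this and \eqref{large} yield
$$X^2\lesssim t_0(1+X)+X(1+\theta_{t_0}X)+(1+\theta_{t_0}X)^2,$$
with a constant independent of $t_0$. For a large fixed $t_0$, the terms in $X^2$ on the right can be absorbed on the left. Hence $X\lesssim1$.
\end{proof}

\begin{proof}[ of Lemma \ref{l:der}]
Put
$$\hat D_{ij}:=\sum_{k\ge i,\,l\ge j}D_{kl},\qquad H:=NN^\top-\hat D,\qquad G:=NN^\top+\hat D.$$
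Entries with an index larger than $n$ are zero. Since $\hat D\succeq0$, we have $-G\preceq H\preceq G$ and $|H_{ij}|\le\sqrt{G_{ii}G_{jj}}$.

\medskip
{\it Step 1: Rearranging the derivative.}
By \eqref{heat}, twice the derivative equals $\sum_{i,j}\sigma_i\sigma_j(R^{(\infty)}-R^{(L)})_{ij}H_{ij}$. By the definition of $d_i^0$, this is
\begin{equation}\label{split}
\sum_{i>L}\sigma_i^2(d_i^0-d_i)H_{ii}+\sum_{m\ge1}\rho(m)(\Sigma_1+\Sigma_2+\Sigma_3),
\end{equation}
where, with $j=i+m$ and summation over $i$,
\begin{gather*}
\Sigma_1:=\sum_{\text{near},\ i>L}\sigma_i\sigma_j(2H_{ij}-H_{ii}-H_{jj}),\\
\Sigma_2:=\sum_{\text{near},\ i\le L<j}\sigma_i\sigma_j(2H_{ij}-H_{jj}),\qquad
\Sigma_3:=\sum_{\text{far},\ j>L}2\sigma_i\sigma_jH_{ij}.
\end{gather*}

{\it Step 2: A trace estimate.}
Let $(Y_k)_{0\le k\le n}$ be a centered Gaussian process that vanishes for $k<i_0$, where $i_0\ge1$. Let $K$ be the covariance matrix of its increments. Suppose that $K\preceq C\diag(\sigma_i^2)$ and $\E\max_k|Y_k|\le zs_{i_0}$, where $0<z\lesssim1$. We claim that
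\begin{equation}\label{trace}
\tr(KG)\lesssim\delta^{\beta-1}z^{2\beta}.
\end{equation}
By Lemma~\ref{l:N}, $N^\top KN=\Var\ip\nu Y\lesssim(N_{i_0}zs_{i_0})^2\lesssim z^2$. Since $R\succeq\delta R^{(0)}$, the covariance of $c\sqrt\delta\,Y$ is $\preceq\Gamma$ for a small constant $c$. Put $y:=\sqrt\delta z$ and let $\lambda\ge2$. Apply Lemma~\ref{l:hess} to $c\sqrt\delta\,Y$ with $g_k=c\lambda ys_{i_0}\one\{k\ge i_0\}$. Lemma~\ref{l:N} gives $\ip\nu g\lesssim\lambda y$, and the Borell--TIS inequality gives $\P(\max_kY_k>\lambda zs_{i_0})\le e^{-c'\lambda^2}$. Hence
$$\delta\tr(K\hat D)\lesssim y^2+\lambda y+e^{-c'\lambda^2}.$$
For $\lambda=2+y^{2\beta-1}$ the right side is $\lesssim y^{2\beta}$, because $2\beta<1$. This proves \eqref{trace}.

Let $\zeta_i$ be independent standard normal variables, and let $I$ be an interval of integers with $|I|\le(\min I)^{1-a}$. Take $Y_k=\sum_{i\in I,\,i\le k}\sigma_i\zeta_i$. By \eqref{doub} and \eqref{w1}, estimate \eqref{trace} becomes
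\begin{equation}\label{GI}
G(I):=\sum_{i\in I}\sigma_i^2G_{ii}\lesssim\delta^{\beta-1}\Big(\frac{|I|}{(\min I)^{1-a}}\Big)^\beta.
\end{equation}
In particular, the first sum in \eqref{split} is $\lesssim\delta^{\beta-1}$ in modulus, since $d_i\ne d_i^0$ for only finitely many $i$. It vanishes for large $L$.

\medskip
{\it Step 3: Near pairs.}
Fix $p$, and let $I$ be the set of $i\in B_p$ that occur in $\Sigma_1$. If $I\ne\emptyset$, then $n_{p+1}>L$ and $m\le4b_p$. Put
$$Y_k:=\sum_{i\in I}\sqrt{\sigma_i\sigma_{i+m}}\,\zeta_i\one\{i\le k<i+m\}.$$
With $e_i$ the unit vectors, the increments of $Y$ have covariance
$$K=\sum_{i\in I}\sigma_i\sigma_{i+m}(e_i-e_{i+m})(e_i-e_{i+m})^\top\preceq C\diag(\sigma_i^2).$$
The contribution of $I$ to $\Sigma_1$ is $-\tr(KH)$, whose modulus is at most $\tr(KG)$.

Cut $B_p$ into $\lceil b_p/m\rceil$ pieces of length at most $m$. Each $Y_k$ is a sum over a window that meets at most two pieces. By L\'evy's inequality, the maximal modulus of the partial sums in one piece has a Gaussian tail on the scale $\sigma_{n_p}\sqrt m$. Therefore
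$$\E\max_k|Y_k|\lesssim\sigma_{n_p}\sqrt{m\log(2+b_p/m)}.$$
By \eqref{w1}, estimate \eqref{trace} applies with $i_0=n_p$ and $z^2=C(m/b_p)\log(2+b_p/m)$. For a fixed $\gamma\in(\alpha,\beta)$ we obtain
\begin{equation}\label{S1}
|\Sigma_1|\lesssim\delta^{\beta-1}\sum_{p:\ 4b_p\ge m,\ n_{p+1}>L}(m/b_p)^\gamma.
\end{equation}
The indices $i$ that occur in $\Sigma_2$, if there are any, form an interval $I$ with $|I|\le m\le(\min I)^{1-a}$ and $\min I>L-m$. By \eqref{doub} and \eqref{GI},
\begin{equation}\label{S2}
|\Sigma_2|\lesssim G(I)+G(I+m)\lesssim\delta^{\beta-1}\Big(\frac m{m\vee(L-m)_+^{1-a}}\Big)^\beta.
\end{equation}

{\it Step 4: Far pairs and conclusion.}
If $i\in B_p$ is far from $i+m$, then $b_p\le i^{1-a}<m$. The Cauchy--Schwarz inequality, \eqref{GI} and \eqref{w3} give
\begin{equation}\label{S3}
|\Sigma_3|\le2\sum_{p:\,b_p<m}\sqrt{G(B_p)\,G(B_p+m)}\lesssim\delta^{\beta-1}\sum_{p:\,b_p<m}\Big(\frac{n_p}{n_p+m}\Big)^{(1-a)\beta/2}\lesssim\delta^{\beta-1}m^\alpha.
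\end{equation}
Moreover, $\Sigma_3=0$ once $L\ge m+m^{1/(1-a)}$.

By \eqref{S1}--\eqref{S3} and \eqref{w3}, we have $|\Sigma_1|+|\Sigma_2|+|\Sigma_3|\le\delta^{\beta-1}\eps(m,L)$ for numbers $\eps(m,L)\lesssim m^\alpha$. They do not depend on $n$, $\delta$ or $R'$, and they tend to $0$ as $L\to\infty$ for each $m$. Insert this in \eqref{split}. The lemma follows from \eqref{mom} by dominated convergence.
\end{proof}

\section{Proof of the general tools}\label{s:proofs}

\begin{proof}[ of Lemma \ref{l:grad}]
{\bf (a)} The Cameron--Martin formula gives
$$\E[e^{\ip yS}\mid A]=e^{y^\top\Gamma y/2}\,Q(b-\Gamma y)/q.$$
Differentiating at $y=0$ gives the conditional mean, and \eqref{tangent} gives the exponential bound. For $y=-\nu$, Jensen's inequality gives $e^{\Var W}\le\E[e^{-W}\mid A]\le e^{\Var W/2}/q$.

{\bf (b)} Put $y_k:=(b_k+(\Gamma\nu)_k-g)_+\one\{k\in I\}$. On $A\cap\{\max_{k\in I}(S+\Gamma\nu)_k<g\}$ we have $S<b-y$. So \eqref{tangent} gives $q/2\le Q(b-y)\le qe^{-\ip\nu y}$, that is, $\ip\nu y\le\log2$. The claim follows since $\nu\ge0$.
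\end{proof}

\begin{proof}[ of Lemma \ref{l:hess}]
Suppose first that $K$ is invertible, and put $\Phi(y):=\P(Y\le y)$. Multiplying $K$ by $\gamma$ turns $\Phi(y)$ into $\Phi(y/\sqrt\gamma)$. Differentiating at $\gamma=1$ and using \eqref{heat}, we get $-\tr(K\nabla^2\Phi(y))=\ip y{\nabla\Phi(y)}$. By log-concavity,
$$\log\Phi(g)\le\log\Phi(y)+\ip{g-y}{\nabla\Phi(y)}/\Phi(y).$$
As $\log\Phi(y)\le0$, these two facts give
$$-\tr(K\nabla^2\Phi(y))\le\ip g{\nabla\Phi(y)}-\Phi(y)\log\Phi(g).$$
Let $Z$ be centered Gaussian with covariance $\Gamma-K$, so that $Q(\cdot)=\E\Phi(\cdot-Z)$. Put $y=b-Z$, take expectations and divide by $q$. The derivatives of $\Phi$ are bounded, so they commute with the expectation. Since $\nabla^2Q(b)/q=\nu\nu^\top-D$, this is the assertion.

For general $K$, apply this to $(1-\gamma)K+\gamma\Gamma$ and $g+(\eps,\ldots,\eps)$. Let $\gamma\downarrow0$, using weak convergence, and then let $\eps\downarrow0$.
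\end{proof}

\begin{proof}[ of Lemma \ref{l:comp}]
Put $K:=\Gamma_1-\Gamma_0$ and $\Gamma_\gamma:=\Gamma_0+\gamma K$ for $\gamma\in[0,1]$. Let $\Lambda_\gamma$, $\nu$ and $D$ refer to $\Gamma_\gamma$ and $b=0$. The probability of $\{S<0\}$ does not change when the covariance is multiplied by a constant. So \eqref{heat} and Lemma~\ref{l:grad}(a) give
$$\tr(\Gamma_\gamma D)=\nu^\top\Gamma_\gamma\nu\le2\Lambda_\gamma.$$
Now $0\preceq K\preceq c_\gamma\Gamma_\gamma$ with $c_\gamma:=(c-1)/(1+\gamma(c-1))$. Thus $\nu^\top K\nu$ and $\tr(KD)$ both lie in $[0,2c_\gamma\Lambda_\gamma]$, and \eqref{heat} gives $|\frac d{d\gamma}\log\Lambda_\gamma|\le c_\gamma$. Finally, $\int_0^1c_\gamma\,d\gamma=\log c$.
\end{proof}

\begin{proof}[ of Lemma \ref{l:scale}]
{\bf (a)} The upper bound holds with $\kappa=\|f\|_\infty$, and the vector is non-degenerate because $f>0$ on an interval. For the lower bound we use Wiener's device of a positive definite minorant. For small $\eps$ we have $f\ge\varphi$, where $\varphi(\lambda):=\eps(1-|\lambda|/\eps)_+$. All Fourier coefficients of $\varphi$ are non-negative. Hence, for $c\ge0$,
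$$\Var\ip c\xi\ge\sum_{i,j}c_ic_j\hat\varphi(i-j)\ge\hat\varphi(0)|c|^2.$$

{\bf (b)} We have $W_E=\ip c\eta$ with $c\ge0$ and $|c|^2=\sum\nu_k\nu_ls_{k\wedge l}^2$, the sum being over $k,l\in\bigcup_{t\in E}I_t$. Thus
$$\sum_{t\in E}x_t^2\le|c|^2\le4\sum_{t,t'\in E}2^{-|t-t'|}x_tx_{t'}\le12\sum_{t\in E}x_t^2,$$
which gives the first assertion. By Lemma~\ref{l:grad}(a), bound \eqref{dudley} applies under $\P(\cdot\mid A)$ to $X_k=(S+\Gamma\nu)_k$, with $X_0=0$ and $v_k=\kappa s_k^2$. So Lemma~\ref{l:grad}(b) applies with $I=I_t$ and $g=C2^t$, and gives
$$\cov(W_t,W)=\sum_{k\in I_t}\nu_k(\Gamma\nu)_k\le(C+|r|)x_t+\log2.$$
\end{proof}

\begin{proof}[ of Lemma \ref{l:ind}]
{\bf (a)} Both $Z_j^+$ and $\one\{\tau>j\}$ are increasing functions of the increments. By Harris' inequality, $h_j\ge\E[Z_j^+]\,\P(\tau>j)\ge\sqrt{v_j/(2\pi)}\,\P(\tau>j)$.

{\bf (b)} Optional stopping gives $h_j-h_i=\E[-Z_\tau;i<\tau\le j]\ge0$ for $0\le i<j$. A standard normal $\zeta$ satisfies $\E[\zeta-y\mid\zeta\ge y]\le1$ for $y\ge0$, so $\E[-Z_l;\tau=l]\le c_l\P(\tau=l)$. Hence $h_j-h_i\le\P(\tau>i)\max_{i<l\le j}c_l$. Take $i=0$ for the first bound, and use (a) for the second.

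{\bf (c)} The hypotheses imply Lindeberg's condition. Also $z=o(\sqrt{v_j})$, and $\P(\tau>j)>0$ for all $j$. These are the assumptions of \cite[Theorem 2]{DSV} for the constant boundary $-z$, and the assertion is its conclusion.
\end{proof}

\end{document}
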